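\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\begin{document}

\begin{Large}
\centerline{On planting an orchard on a quadric}
\end{Large}

\vspace*{2ex}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}
One family of integer points on a quadric gives a short proof
of the lower bounds of Elkies, and of Solymosi and Stojakovi\'c,
for the number of $k$-point lines in a plane set
with no $k+1$ points collinear.

\begin{quote}
Is it possible that a planar point set contains many collinear four-tuples,
but it contains no five points on a line?

--- a question of P.~Erd\H{o}s, as worded in~\cite{SS}
\end{quote}

{\bf Introduction.}
Suppose that $n$ trees are to be planted with never more than $k$ in line.
How many rows of~$k$ can they form?
For each $k\geq 5$, Elkies~\cite{Elkies} obtained $\Omega(n^{\tau_k})$ rows,
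with an explicit exponent $\tau_k$ between $1$ and~$3/2$.
Solymosi and Stojakovi\'c~\cite{SS} later obtained $n^{2-o(1)}$ rows
for each $k\geq 4$. Theirs is the simplest proof of Elkies's theorem
that we know of in the literature.
We give a simpler one, which also yields their theorem, with a better constant.
It treats all $k$ alike, and rests on one use of the pigeonhole principle
together with the identity
\begin{equation}
|a+tb|^2 - t^2|b|^2 = |a|^2 + 2t\,(a\cdot b),
\label{eq:identity}
\end{equation}
whose right side is linear in~$t$.

We begin with notation and the earlier bounds.
The next two sections build a configuration in a space of higher dimension
and carry it to the plane.
Counting its points and rows then gives Theorem~1,
from which both earlier theorems follow.
No outside result is used in the proof.
We end with a comparison of the constructions
and an account of the ideas we have borrowed.

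{\bf Orchards, rows, and $t_k^{(k+1)}$; the earlier bounds.}
Fix an integer $k\geq 3$.
Call a finite set in a real affine space an {\em orchard}\/
if no line contains more than $k$ of its points,
and call a line containing exactly $k$ of them a {\em row}.
As in~\cite{Elkies}, we write $t_k^{(k+1)}(n)$ for the greatest number
of rows in a plane orchard of $n$ points.
This function is nondecreasing in~$n$:
a new point, chosen off all lines through two old points,
spoils neither the orchard condition nor any row.

Points on cubic curves give $t_3^{(4)}(n)=n^2/6-O(n)$; see~\cite{BGS}.
For $k\geq 4$, Erd\H{o}s conjectured that $t_k^{(k+1)}(n)=o(n^2)$.
Gr\"unbaum~\cite{Grunbaum} proved a lower bound with exponent $1+1/(k-2)$,
which was improved for $k\geq 5$ by Ismailescu~\cite{Ismailescu},
Brass~\cite{Brass}, and Elkies.
Elkies's result \cite[Theorem~1]{Elkies} is that for every $k\geq 5$
\begin{equation}
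t_k^{(k+1)}(n)=\Omega(n^{\tau_k}), \qquad \tau_k=\log_k M(k),
\label{eq:elkies}
\end{equation}
where
$$
M(k)=
\begin{cases}
2k+3 & \text{if $k\equiv 11 \bmod 12$,}\\
2k+1 & \text{if $k\equiv 0,1,3,5,7,9 \bmod 12$,}\\
2k   & \text{if $k\equiv 2,4,6,8,10 \bmod 12$.}
\end{cases}
$$
The result of Solymosi and Stojakovi\'c \cite[Theorem~1]{SS}
is that for every $k\geq 4$ and all sufficiently large~$n$
\begin{equation}
t_k^{(k+1)}(n) > n^{2-c/\sqrt{\log_2 n}},
\label{eq:ss}
\end{equation}
with $c=2\log_2(4k+9)$.

{\bf An orchard with many rows in $\R^{d+2}$.}
Let $d\geq 2$ and $m\geq 1$ be integers, and write $I_m=\{0,1,\ldots,m-1\}$.
For each of the $m^d$ vectors $b\in I_m^d$,
the squared Euclidean length $|b|^2$ is an integer in $[0,dm^2)$.
So we can choose an integer $R$ such that
at least $m^{d-2}/d$ of these vectors have $|b|^2=R$.
Our configuration is
\begin{equation}
S=\bigl\{\,(t,\ x,\ |x|^2-Rt^2)\ :\ t\in I_k,\ \ x\in I_{km}^d\,\bigr\}
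\subset \Z\times\Z^d\times\Z.
\label{eq:S}
\end{equation}
It has exactly $k^{d+1}m^d$ points.

{\em The set $S$ is an orchard.}
It lies in the $k$ parallel hyperplanes $t=0,1,\ldots,k-1$.
A line on which $t$ is not constant meets each of them once,
so contains at most $k$ points of~$S$.
A line on which $t$ is constant has the form
$s\mapsto(t,\,x+sv,\,z+sw)$ with $(v,w)\neq(0,0)$,
and can meet $S$ only where
$$
z+sw=|x+sv|^2-Rt^2 .
$$
This equation in $s$ has degree $2$ if $v\neq 0$, and degree~$1$ if $v=0$.
Such a line therefore contains at most two points of~$S$.

{\em The set $S$ has at least $m^{2d-2}/d$ rows.}
Take any $a,b\in I_m^d$ with $|b|^2=R$, and consider the line
$$
t\ \longmapsto\ \bigl(t,\ a+tb,\ |a|^2+2t\,(a\cdot b)\bigr).
$$
By (\ref{eq:identity}), its last coordinate equals $|a+tb|^2-Rt^2$.
For $t\in I_k$ the entries of $a+tb$ are integers
between $0$ and $k(m-1)$, so the corresponding point belongs to~$S$.
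Thus the line is a row.
Different pairs $(a,b)$ give different rows,
because the points with $t=0$ and $t=1$ determine $a$ and $a+b$.
There are $m^d$ choices for~$a$ and at least $m^{d-2}/d$ for~$b$,
which proves the claim.

{\bf Transplanting to the plane.}
A generic linear map to $\R^2$ preserves the points and rows of an orchard.
For completeness we write one down.
Put $D=d+2$, number the coordinates of $\R^D$ from $0$ to $D-1$,
choose a transcendental real number~$\theta$, and let
$$
f(u)=\Bigl(\,\sum_i u_i\theta^{i},\ \sum_i u_i\theta^{Di}\Bigr).
$$
The first coordinate shows that $f$ is injective on $\Z^D$.
For $u,v\in\Z^D$ we have
$$
\det\bigl(f(u),f(v)\bigr)=\sum_{i,j}(u_iv_j-u_jv_i)\,\theta^{i+Dj}.
$$
The exponents $i+Dj$ are distinct, so this vanishes
exactly when every $u_iv_j-u_jv_i$ does,
that is, when $u$ and $v$ are linearly dependent.
Taking $u=q-p$ and $v=r-p$, we see that three points $p,q,r\in S$
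are collinear if and only if their images are.
Hence $f(S)$ is a plane orchard with as many points and rows as~$S$, and
\begin{equation}
t_k^{(k+1)}\bigl(k^{d+1}m^d\bigr)\ \geq\ m^{2d-2}/d .
\label{eq:count}
\end{equation}

{\bf The lower bounds.}
Given $n\geq k^{d+1}$, let $m$ be the largest integer with $k^{d+1}m^d\leq n$.
Then $m\geq 1$ and $n<k^{d+1}(2m)^d$, so
$$
m^{2d-2}>\Bigl(\frac{n}{k\,(2k)^d}\Bigr)^{2-2/d}
\geq \frac{n^{2-2/d}}{(2k)^{2d}} .
$$
Since $t_k^{(k+1)}$ is nondecreasing, (\ref{eq:count}) now gives:

{\bf Theorem~1.} {\em
For all integers $k\geq 3$, $d\geq 2$, and $n\geq k^{d+1}$,
$$
t_k^{(k+1)}(n)\ \geq\ \frac{n^{2-2/d}}{d\,(2k)^{2d}} .
$$
In particular, Elkies's bound {\rm(\ref{eq:elkies})} holds for every $k\geq 5$.
}

For the last sentence, note that $M(k)\leq 2k+3<k^2$.
Thus $\tau_k<2$, and we need only fix $d$ with $2-2/d\geq\tau_k$.
This completes the proof of Elkies's theorem.
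(In fact $d=4$, with exponent $3/2$, serves for all $k\geq 5$ at once.)

Letting $d$ grow with $n$ gives the other theorem.

{\bf Corollary.} {\em
Let $k\geq 3$ and $c>4\sqrt{\log_2(2k)}$.
Then {\rm(\ref{eq:ss})} holds for all sufficiently large~$n$.
}

To see this, put $L=\log_2(2k)$ and
$d=\bigl\lceil\sqrt{(\log_2 n)/L}\,\bigr\rceil$.
For large $n$ we have $d\geq 2$ and $k^{d+1}\leq n$, so Theorem~1 gives
\begin{align*}
\log_2\frac{n^2}{t_k^{(k+1)}(n)}
&\leq \frac2d\log_2 n+2dL+\log_2 d\\
&\leq 4\sqrt{L\log_2 n}+2L+\log_2 d.
\end{align*}
As $\log_2 d=O(\log\log n)$, this is eventually less than $c\sqrt{\log_2 n}$,
which is~(\ref{eq:ss}).
The constant of~\cite{SS} is always in the range allowed by the Corollary,
because $4\sqrt L\leq 2(L+1)<2\log_2(4k+9)$.
The bound is still $o(n^2)$, so it does not decide Erd\H{o}s's conjecture.

{\bf More about the configuration, and its predecessors.}
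The set $S$ lies on the quadric $z=|x|^2-Rt^2$.
Each section $t={\rm const}$ is a convex paraboloid, and contains no line.
Yet through each point of the quadric passes a line on it
for every vector $b$ with $|b|^2=R$.
The first property excludes $k+1$ collinear points,
and the second supplies the rows.

Elkies's proof finds $k$ parallel lines with $M(k)$ transversals
that meet each of them in at most $k$ points.
This takes several dihedrally symmetric figures,
chosen according to $k \bmod 12$,
and a trigonometric identity for the best cases.
The figures are then fed into the recursive construction of Brass~\cite{Brass}.
Neither stage is needed here.

Solymosi and Stojakovi\'c use lattice points on concentric spheres.
Each sphere contributes two points to a row, so $k/2$ spheres suffice
when $k$ is even; the pigeonhole principle is applied twice,
to fix a radius and a chord length.
Odd $k$ needs a second construction, in which one sphere is cut down
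to a hyperplane section, that hyperplane is deleted from another sphere,
and a third pigeonhole argument locates the hyperplane.
In~(\ref{eq:S}) each layer contributes one point to a row,
so parity plays no part.
The last coordinate absorbs $|a|^2$ and $a\cdot b$,
so only $|b|^2$ has to be fixed.
Finally, $S$ is a graph over a box and its size is known exactly.
We thus also do without the volume and divisor estimates
that \cite{SS} uses to reach its value of~$c$.

{\bf Account and acknowledgements.}
The bounds (\ref{eq:elkies}) and (\ref{eq:ss})
are due to the authors named above.
The closest earlier work is~\cite{SS}, and from it we take the plan
of forming rows from arithmetic progressions in a lattice of high dimension,
limiting collinearity by convexity, and projecting generically to the plane.
Choosing a popular value of $|b|^2$, and balancing $d$ against~$m$,
are Behrend's ideas~\cite{Behrend}.
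Placing successive terms of a progression in separate layers is familiar
from the construction of Ruzsa and Szemer\'edi~\cite{RS},
and our $k$ hyperplanes are analogous to the $k$ parallel lines
of \cite{Brass,Elkies}.
Lifting to a paraboloid is a standard device.
What we add is the configuration~(\ref{eq:S}),
in which the paraboloid of layer $t$ is lowered by $Rt^2$
so that the lifted progressions become straight.
We have not found it used for this problem before.

\begin{thebibliography}{9}
\bibitem{Behrend} Behrend, Felix A.:
  On sets of integers which contain no three terms in arithmetical progression,
  {\em Proc.\ Nat.\ Acad.\ Sci.\ USA} {\bf 32} (1946), 331--332.
\bibitem{Brass} Brass, Peter:
  On point sets without $k$ collinear points, pages 185--192 in
  {\em Discrete Geometry} (A.~Bezdek, ed.), Marcel Dekker, 2003.
\bibitem{BGS} Burr, Stefan A.; Gr\"unbaum, Branko; Sloane, Neil J.A.:
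  The orchard problem,
  {\em Geom.\ Dedicata} {\bf 2} (1974), 397--424.
\bibitem{Elkies} Elkies, Noam D.:
  On some points-and-lines problems and configurations,
  {\em Period.\ Math.\ Hungar.}\ {\bf 53} (2006), 133--148
  ({\sf arXiv:math/0612749}).
\bibitem{Grunbaum} Gr\"unbaum, Branko:
  New views of some old questions of combinatorial geometry,
  pages 451--468 in
  {\em Teorie Combinatorie (Roma, 1973), Tomo~I}, 1976.
\bibitem{Ismailescu} Ismailescu, Dan:
  Restricted point configurations with many collinear $k$-tuplets,
  {\em Discrete Comput.\ Geom.}\ {\bf 28} (2002), 571--575.
\bibitem{RS} Ruzsa, Imre Z.; Szemer\'edi, Endre:
  Triple systems with no six points carrying three triangles,
  pages 939--945 in {\em Combinatorics (Keszthely, 1976), Vol.~II},
  Colloq.\ Math.\ Soc.\ J\'anos Bolyai {\bf 18}, 1978.
\bibitem{SS} Solymosi, J\'ozsef; Stojakovi\'c, Milo\v{s}:
  Many collinear $k$-tuples with no $k+1$ collinear points,
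  {\em Discrete Comput.\ Geom.}\ {\bf 50} (2013), 811--820
  ({\sf arXiv:1107.0327}).
\end{thebibliography}
\end{document}
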